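\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{property}[lemma]{Property}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubset}
\newcommand{\orth}{\perp}
\newcommand{\transverse}{\pitchfork}
\newcommand{\link}{\mathrm{Lk}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\frakS}{\mathfrak S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cC}{\mathcal C}

\title[A short proof that many HHS are combinatorial]{A Short Proof that Many Hierarchically Hyperbolic Spaces are Combinatorial}
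\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hagen, Mangioni and Sisto proved that a hierarchically hyperbolic space (HHS) with weak wedges, clean containers, dense product regions and orthogonals for non-split domains is equivariantly quasi-isometric to a combinatorial HHS. We give a short proof, using a different complex whose maximal simplices are the ways of cutting the maximal domain into pieces. The proof does not need orthogonals for non-split domains, and it also applies to every HHS with wedges and clean containers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The criterion of Behrstock, Hagen, Martin and Sisto \cite{BHMS} produces a hierarchically hyperbolic space from a simplicial graph $X$ and a graph $\cW$ on its maximal simplices, subject to four conditions on the links of $X$. Such a pair is called a \emph{combinatorial HHS}. Hagen, Mangioni and Sisto \cite{HMS} proved a converse for HHSs with weak wedges, clean containers, dense product regions and orthogonals for non-split domains. We give a short proof of their theorem, in the following stronger form.

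\begin{thmintro}[see Theorem~\ref{thm:main}]\label{thmintro:main}
Let $(\cZ,\frakS)$ be a normalised HHS with clean containers. Suppose that it has weak wedges and dense product regions, or that it has wedges. Then there are a combinatorial HHS $(X,\cW)$ and a quasi-isometry $f\colon\cW\to\cZ$. Every group acting on $(\cZ,\frakS)$ by automorphisms acts on $(X,\cW)$, and $f$ is coarsely equivariant.
\end{thmintro}

The first alternative is the main theorem of \cite{HMS} (Theorem~1 there, stated in full as Theorem~3.16), with the hypothesis on non-split domains deleted. The second covers the structures on CAT(0) cube complexes with weak factor systems described in \cite[Section~10.1]{HMS}. These include the example of \cite[Section~10.2]{HMS}, for which the construction of that paper fails.

\subsection*{What becomes simpler}
In \cite{HMS}, the graph $X$ is a blow-up of the orthogonality graph of the minimal domains. The simplices demanded by the four conditions then have to be found in this rather small graph. That takes an analysis of split domains, a strengthening of dense product regions obtained by revisiting the proof of the realisation theorem, and edges of $\cW$ whose allowed length varies with the level of a domain. The metric part of the argument also uses the distance formula and factored spaces.

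We avoid all of these by giving $X$ more vertices: a vertex is a domain with some pairwise orthogonal subdomains cut out, labelled by a point of $\cZ$. Links can then be written down explicitly (Lemma~\ref{lem:links}). They satisfy one identity (Lemma~\ref{lem:om}), from which the three combinatorial conditions follow in a few lines each. The edges of $\cW$ are of a single kind, namely collapses of a face to a vertex. The only substantial result about HHSs that we quote is the realisation theorem of \cite{BHS2}, which \cite{HMS} also uses. No result of \cite{HMS} enters the proof.

\subsection*{Related work}
We keep three ideas from \cite{HMS}: maximal simplices are sent to realisation points, unbounded links are compared with coned-off copies of subspaces of $\cZ$, and links are shown to be undistorted by projecting to coordinate spaces. Lemma~\ref{lem:cone} is a version of \cite[Corollary~2.9]{BHS3}; we prove it directly, using the gates of \cite[Section~5]{BHS2}.

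The relevance of orthomodularity to the problem was pointed out in \cite[Section~10]{HMS}. Our graph is modelled on Kalmbach's construction of an orthomodular lattice from the intervals of an arbitrary lattice \cite{Kalmbach}, which Jen\v{c}a \cite{Jenca} describes in terms of a graph of intervals. We allow an interval to have several pairwise orthogonal lower ends, so that the orthogonality already present in $\frakS$ is retained. Lemma~\ref{lem:om} is a form of orthomodularity. In another direction, Park \cite{Park} accommodates cube complexes by relaxing the definition of a combinatorial HHS; here the definition is unchanged.

\subsection*{Outline of the paper}
Sections~\ref{sec:background} and~\ref{sec:chhs} fix the definitions. Section~\ref{sec:hypotheses} reduces the two alternatives of Theorem~\ref{thmintro:main} to one hypothesis. We construct $X$, $f$ and $\cW$ in Section~\ref{sec:construction}, check the four conditions and the quasi-isometry in Section~\ref{sec:proof}, and treat group actions in Section~\ref{sec:group}.

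\section{Background on hierarchical hyperbolicity}\label{sec:background}

\subsection{Axioms}
We follow \cite[Definition~1.1]{BHS2} and list everything that we use. An HHS is a quasigeodesic space $\cZ$ together with a set $\frakS$ of \emph{domains}. We assume $\frakS\neq\emptyset$, since otherwise $\cZ$ is bounded and a one-vertex graph proves the theorem. The set $\frakS$ carries a partial order $\nest$ (\emph{nesting}) with greatest element $S$; we write $\propnest$ for proper nesting. It also carries a symmetric irreflexive relation $\orth$ (\emph{orthogonality}) such that $V\nest U\orth T$ implies $V\orth T$. Domains that are neither comparable nor orthogonal are \emph{transverse}, written $\transverse$.

Each domain $V$ has a uniformly hyperbolic geodesic space $\cC V$ and a projection $\pi_V\colon\cZ\to2^{\cC V}$. We say that $T$ \emph{pins} $V$ if $T\propnest V$ or $T\transverse V$, that is, if $V$ is neither nested in $T$ nor orthogonal to $T$. In that case there is a relative projection $\rho^T_V\subseteq\cC V$. If $T\propnest V$ there is also a map $\rho^V_T\colon\cC V\to2^{\cC T}$. As in \cite{HMS}, structures are \emph{normalised}: the $\pi_V$ are uniformly coarsely surjective.

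For subsets $P,Q$ of $\cC V$ we put $\dist_V(P,Q)=\diam(P\cup Q)$. This convention only affects constants, and it makes the triangle inequality valid. Inside $\dist_V$ we abbreviate $\pi_V(x)$ to $x$.

\begin{defn}
A tuple $(b_V)_{V\in\frakS}$ of non-empty sets $b_V\subseteq\pi_V(\cZ)$ of diameter at most $\kappa$ is \emph{$\kappa$-consistent} if
\begin{align*}
\min\{\dist_V(b_V,\rho^T_V),\ \dist_T(b_T,\rho^V_T)\}&\le\kappa\quad\text{whenever }T\transverse V,\\
\min\{\dist_V(b_V,\rho^T_V),\ \dist_T(b_T,\rho^V_T(b_V))\}&\le\kappa\quad\text{whenever }T\propnest V.
\end{align*}
\end{defn}

There are constants $E,n\geq1$ such that the following hold for all domains $T,U,V$ and all $x,y\in\cZ$.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H:proj} The sets $\pi_V(x)$, and the sets $\rho^T_V$ where $T$ pins $V$, are non-empty and have diameter at most $E$. Each $p\in\cC V$ satisfies $\dist_V(z,p)\le E$ for some $z\in\cZ$.
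\item\label{H:steps} There is a sequence from $x$ to $y$ with at most $E\,\dist_\cZ(x,y)+E$ steps, whose consecutive points are $E$-close in every $\cC V$.
\item\label{H:finite} Chains in $\frakS$, and sets of pairwise orthogonal domains, have at most $n$ elements.
\item\label{H:cons} The tuple $(\pi_V(x))_{V\in\frakS}$ is $E$-consistent.
\item\label{H:rho} There is $p_T\in\cZ$ with $\dist_V(p_T,\rho^T_V)\le E$ whenever $T$ pins $V$. If $T$ and $T'$ both pin $V$ and are not transverse, then $\dist_V(\rho^T_V,\rho^{T'}_V)\le E$.
\item\label{H:ll} (Large links.) There are at most $E\,\dist_U(x,y)+E$ domains, properly nested in $U$, such that each $V\propnest U$ with $\dist_V(x,y)>E$ is nested in one of them.
\item\label{H:bgi} If $T$ pins $V$ and $\dist_T(x,y)>E$, then $\dist_V(x,\rho^T_V)\le\dist_V(x,y)+E$.
\item\label{H:unique} (Uniqueness.) If $\dist_V(x,y)\le r$ for all $V$, then $\dist_\cZ(x,y)$ is bounded in terms of $r$.
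\end{enumerate}
These are axioms or standard consequences of them, after enlarging $E$. Item \ref{H:steps} holds because $\cZ$ is quasigeodesic and the projections are uniformly coarsely Lipschitz. The second bound in \ref{H:finite} is \cite[Lemma~2.1]{BHS2}. Item \ref{H:rho} comes from the partial realisation axiom, except when $T,T'$ are comparable, where it is part of the consistency axiom. For \ref{H:bgi}, if $T\transverse V$ then consistency puts $\pi_V(x)$ or $\pi_V(y)$ near $\rho^T_V$. If $T\propnest V$, then consistency and the bounded geodesic image axiom force a geodesic from $\pi_V(x)$ to $\pi_V(y)$ to pass near $\rho^T_V$.

\begin{thm}[{Realisation, \cite[Theorem~3.1]{BHS2}}]\label{thm:realisation}
For each $\kappa\ge1$ there is $\kappa'$ such that, for every $\kappa$-consistent tuple $(b_V)$, some $x\in\cZ$ satisfies $\dist_V(x,b_V)\le\kappa'$ for all $V\in\frakS$.
\end{thm}

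\subsection{Group actions}
We use the convention of \cite[Section~1.3]{HMS}. If $G$ \emph{acts by automorphisms} on $(\cZ,\frakS)$, then $G$ acts on $\frakS$ preserving $\nest$ and $\orth$, and acts on $\bigsqcup_V\cC V$ by isometries $h\colon\cC V\to\cC(hV)$. Each $h\in G$ is also represented by a map $h\colon\cZ\to\cZ$, and
\begin{equation}\label{eq:auto}
\pi_{hV}(hx)=h\pi_V(x),\qquad \rho^{hT}_{hV}=h\rho^T_V\quad\text{whenever $T$ pins $V$}.
\end{equation}

\section{Combinatorial HHSs}\label{sec:chhs}

Let $X$ be a simplicial graph. A \emph{simplex} is a possibly empty set of pairwise adjacent vertices, and $\Delta\star\Sigma$ denotes the union of two disjoint simplices when it is a simplex. For any set $P$ of vertices, $\link(P)$ is the set of vertices adjacent to every vertex of $P$. We identify it with the subgraph that it spans.

An \emph{$X$-graph} is a graph $\cW$ whose vertices are the maximal simplices of $X$. The graph $X^{+\cW}$ is obtained from $X$ by also joining any two distinct vertices that lie in $\cW$-adjacent maximal simplices. For a simplex $\Delta$, let $\Sat(\Delta)$ be the union of all simplices with the same link as $\Delta$. Let $Y_\Delta$ be the subgraph of $X^{+\cW}$ spanned by the vertices outside $\Sat(\Delta)$, and let $\cC(\Delta)\subseteq Y_\Delta$ be the subgraph spanned by the vertices of $\link(\Delta)$. Each graph has its own path metric.

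\begin{defn}[\cite{BHMS}; see also {\cite[Section~2]{HMS}}]\label{defn:chhs}
The pair $(X,\cW)$ is a \emph{combinatorial HHS} if the following hold for some $\delta$.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C:complexity} Strictly decreasing chains of links of simplices have bounded length.
\item\label{C:hyp} For each non-maximal $\Delta$, the graph $\cC(\Delta)$ is $\delta$-hyperbolic, and its inclusion in $Y_\Delta$ is a $(\delta,\delta)$-quasi-isometric embedding.
\item\label{C:wedge} Let $\Delta,\Sigma$ be non-maximal simplices. Suppose that some non-maximal $\Gamma$ has $\link(\Gamma)\subseteq\link(\Delta)\cap\link(\Sigma)$ and $\diam\,\cC(\Gamma)\ge\delta$. Then there is a simplex $\Pi\supseteq\Sigma$ such that $\link(\Gamma)\subseteq\link(\Pi)\subseteq\link(\Delta)$ for all such $\Gamma$.
\item\label{C:full} If distinct non-adjacent vertices $v,w\in\link(\Delta)$ lie in $\cW$-adjacent maximal simplices, then they lie in $\cW$-adjacent maximal simplices containing $\Delta$.
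\end{enumerate}
A group \emph{acts on} $(X,\cW)$ if it acts on $X$ by automorphisms and the induced action on maximal simplices preserves $\cW$-adjacency.
\end{defn}

\section{The hypotheses and the main theorem}\label{sec:hypotheses}

\subsection{Clean containers}
\begin{property}[\cite{ABD}]
The HHS has \emph{clean containers} if, whenever $T\propnest U$ and some domain nested in $U$ is orthogonal to $T$, there is a greatest such domain.
\end{property}

More generally, let $A$ be a set of pairwise orthogonal domains nested in $U$, and suppose that some domain nested in $U$ is orthogonal to all members of $A$. Then there is a greatest such domain, which we denote by $A^\orth_U$. To obtain it, take the clean container of the first member of $A$ inside $U$, then that of the second member inside the result, and so on.

\subsection{Wedges}
Wedges were introduced in \cite{BR}, and weak wedges and dense product regions in \cite{HMS}.

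\begin{property}
The HHS has \emph{wedges} if any two domains $U,U'$ with a common subdomain have a greatest one. It has \emph{weak wedges} if any such $U,U'$ have a common subdomain in which all their common $\nest$-minimal subdomains are nested.
\end{property}

\begin{property}
The HHS has \emph{dense product regions} if there is $M_0$ such that, for every non-minimal $V$ and every $p\in\cC V$, some $Q\propnest V$ has $\dist_V(p,\rho^Q_V)\le M_0$.
\end{property}

We only need the following common consequence.

\begin{property}\label{property:coarse}
The HHS has \emph{coarse wedges} if there is $M$ with the following property. Call $V$ \emph{large} if $\diam\,\cC V>M$. Then any two domains $U,U'$ with a common large subdomain have a common subdomain $U\wedge U'$ in which all their common large subdomains are nested.
\end{property}

\begin{lemma}\label{lem:coarse}
Wedges imply coarse wedges. So do weak wedges and dense product regions together.
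\end{lemma}

\begin{proof}
The first statement is clear. For the second, put $M=2M_0+4E$. Let $T$ be a weak wedge of $U,U'$, and let $V\nest U,U'$ be large. The minimal subdomains of $V$ are nested in $T$, so they are all nested in a weak wedge $T'$ of $V$ and $T$. Suppose that $T'\neq V$. Given $p\in\cC V$, choose $Q\propnest V$ with $\dist_V(p,\rho^Q_V)\le M_0$, and a minimal $Q'\nest Q$. Since $Q'\nest T'$, two applications of \ref{H:rho} give $\dist_V(p,\rho^{T'}_V)\le M_0+2E$. Hence $\diam\,\cC V\le M$, a contradiction. So $V=T'\nest T$.
\end{proof}

\subsection{The main theorem}
By Lemma~\ref{lem:coarse}, the next statement implies Theorem~\ref{thmintro:main}.

\begin{thm}\label{thm:main}
Let $(\cZ,\frakS)$ be a normalised HHS with clean containers and coarse wedges. Then there are a combinatorial HHS $(X,\cW)$ and a quasi-isometry $f\colon\cW\to\cZ$.

Moreover, if $G$ acts on $(\cZ,\frakS)$ by automorphisms, then $G$ acts on $(X,\cW)$, and $\dist_\cZ(hf(\sigma),f(h\sigma))$ is bounded independently of $h\in G$ and of the vertex $\sigma$ of $\cW$.
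\end{thm}

From now on $(\cZ,\frakS)$ is as in Theorem~\ref{thm:main}. Constants depend only on this structure unless we say otherwise.

\section{Construction of the combinatorial HHS}\label{sec:construction}

\subsection{The idea}
Think of domains as subsurfaces. A piece is a subsurface with some disjoint smaller subsurfaces removed. A simplex is a collection of pieces that do not overlap, and its link consists of the pieces that fit in the parts left uncovered. A maximal simplex covers everything. If each of its pieces carries a point of $\cZ$, we can splice these points into a single one. An edge of $\cW$ merges several pieces into one while moving this point by a bounded amount.

\subsection{The graph of pieces}

\begin{defn}[Pieces]
A \emph{piece} is a pair $a=(A,U)$, where $U$ is a domain and $A$ is a possibly empty set of pairwise orthogonal domains properly nested in $U$. We call $U_a=U$ the \emph{top} of $a$, and the members of $A$ its \emph{holes}. A domain $V$ is
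\begin{itemize}
\item \emph{free} for $a$ if $V\orth U$ or $V$ is nested in a hole;
\item \emph{interior} to $a$ if $V\nest U$ and $V$ is orthogonal to every hole;
\item \emph{owned} by $a$ if $V\nest U$ and $V$ is not free for $a$.
\end{itemize}
Two pieces are \emph{adjacent} if the top of one is free for the other. A piece $b$ \emph{fits} in $a$ if $U_b\nest U_a$ and every hole of $a$ is free for $b$.
\end{defn}

We use the following immediate facts without further comment.
\begin{itemize}
\item Subdomains of a free domain are free, and $U_a$ is not free for $a$. Hence, if $a$ owns $U_b$, then $a$ and $b$ are not adjacent.
\item A domain that is neither free for $a$ nor interior to $a$ is pinned by the top or by a hole of $a$.
\item The piece $(\emptyset,V)$ is adjacent to $a$ exactly when $V$ is free for $a$. It fits in $a$ exactly when $V$ is interior to $a$.
\end{itemize}

\begin{lemma}\label{lem:fit}
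If $b$ fits in $a$, then every piece adjacent to $a$ is adjacent to $b$. In particular, a domain interior to $a$ is free for every piece adjacent to $a$.
\end{lemma}

\begin{proof}
Let $c$ be adjacent to $a$. If $U_a$ is free for $c$, then so is $U_b$. Otherwise $U_c$ is orthogonal to $U_a$ or nested in a hole of $a$, and either way it is free for $b$.
\end{proof}

\begin{defn}[The graph $X$]
A vertex of $X$ is a triple $(A,U,z)$, where $(A,U)$ is a piece and the \emph{label} $z$ is a point of $\cZ$. Labels with the same projections to all the $\cC V$ are identified. The terminology for pieces applies to vertices by ignoring labels; in particular, this defines adjacency in $X$. For a piece $a$, let $X(a)$ be the set of vertices that fit in $a$. It contains every vertex with underlying piece $a$.
\end{defn}

The tops of the vertices of a simplex are distinct and pairwise non-transverse. They form a poset whose chains and antichains have at most $n$ elements, by \ref{H:finite}. So a simplex has at most $n^2$ vertices.

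\subsection{Links}

\begin{defn}[Gaps]
The \emph{slots} of a simplex $\Delta$ are $S$ and the holes of its vertices. Let $U$ be a slot that is not the top of a vertex of $\Delta$. Among the tops of vertices of $\Delta$ that are nested in $U$, let $A$ be the set of maximal ones. Then $(A,U)$ is a piece, which we call a \emph{gap} of $\Delta$.
\end{defn}

\begin{lemma}\label{lem:links}
The link of a simplex $\Delta$ is the join of the graphs $X(g)$, where $g$ ranges over the gaps of $\Delta$. In particular, $\Delta$ is maximal if and only if each slot is the top of one of its vertices. In that case every domain is owned by a vertex of $\Delta$.
\end{lemma}

\begin{proof}
We start with an observation. Let $U$ be a slot, and let $c$ be a piece with $U_c\not\nest U$ that is equal or adjacent to the piece of each vertex of $\Delta$. Then $U$ is free for $c$. Indeed, $U\ne S$, so $U$ is a hole of some $v\in\Delta$. The conclusion is clear if $c$ is the piece of $v$, or if $U_v$ is free for $c$. Otherwise $U_c$ is orthogonal to $U_v$ or nested in a hole of $v$ other than $U$, and so $U_c\orth U$.

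Let $g=(A,U)$ be a gap and $v\in\Delta$. If $U_v\nest U$, then $U_v$ is nested in a hole of $g$. If not, then $U$ is free for $v$ by the observation. So $g$ is adjacent to every vertex of $\Delta$. Given two distinct gaps $g,g'$, we may assume that $U_{g'}\not\nest U_g$, and then the observation with $c=g'$ shows that they are adjacent. By Lemma~\ref{lem:fit}, the $X(g)$ span a join inside $\link(\Delta)$.

Now let $V$ be any domain, and let $U$ be minimal among the slots in which $V$ is nested. If $U$ is the top of some $v\in\Delta$, then $v$ owns $V$ by minimality. This proves the last assertion of the lemma, given the others. If $V=U_c$ for some $c\in\link(\Delta)$, then no vertex of $\Delta$ owns $V$, so $U$ is the top of a gap $g$. Each hole of $g$ is the top $U_v$ of some $v\in\Delta$. By minimality of $U$, the domain $U_c$ is not nested in a hole of $v$. As $c$ and $v$ are adjacent, $U_v$ must be free for $c$. Thus $c\in X(g)$.
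\end{proof}

\begin{lemma}[Orthomodularity]\label{lem:om}
If $\Delta\star\Sigma$ is a maximal simplex, then $\link(\Delta)=\link(\link(\Sigma))$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ holds because $\Delta\subseteq\link(\Sigma)$. For the converse we show that any $v\in\link(\Delta)$ and $w\in\link(\Sigma)$ are adjacent. Let $v',w'\in\Delta\star\Sigma$ own $U_v$ and $U_w$, respectively. Since $v'$ is not adjacent to $v$, it lies in $\Sigma$. Likewise $w'\in\Delta$. So $v'$ and $w'$ are adjacent, and by symmetry we may assume that $U_{w'}$ is free for $v'$. As $U_v$ is not free for $v'$, it is not nested in $U_{w'}$. Since $v$ is adjacent to $w'$, it follows that $U_{w'}$ is free for $v$. Hence so is its subdomain $U_w$.
\end{proof}

\subsection{The realisation map}

\begin{defn}
A point $x\in\cZ$ \emph{$r$-realises} the vertex $v=(A,U,z)$ if
\begin{itemize}
\item $\dist_V(x,z)\le r$ whenever $V$ is interior to $v$, and
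\item $\dist_V(x,\rho^T_V)\le r$ whenever $T\in A\cup\{U\}$ pins $V$.
\end{itemize}
\end{defn}

Every domain that is not free for $v$ appears in one of these conditions. Therefore
\begin{equation}\label{eq:control}
\text{if $x$ and $y$ both $r$-realise $v$, and $V$ is not free for $v$, then $\dist_V(x,y)\le2r$.}
\end{equation}

\begin{lemma}\label{lem:f}
There is a constant $\theta$ such that, for each maximal simplex $\sigma$, some point $f(\sigma)\in\cZ$ $\theta$-realises all vertices of $\sigma$.
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the set of tops of vertices of $\sigma$, listed in some order. It contains all their holes, by Lemma~\ref{lem:links}. So a domain pinned by no member of $\mathcal N$ is interior to a vertex that owns it. Conversely, a domain interior to a vertex of $\sigma$ is free for all the other vertices, by Lemma~\ref{lem:fit}. Hence it is interior to only one vertex, and it is pinned by no member of $\mathcal N$.

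If some member of $\mathcal N$ pins $V$, let $x_V=p_T$, where $T$ is the first such member and $p_T$ is as in \ref{H:rho}. Otherwise let $x_V$ be the label of the vertex to which $V$ is interior. Put $b_V=\pi_V(x_V)$. By \ref{H:rho} we have $\dist_V(b_V,\rho^T_V)\le2E$ for every $T\in\mathcal N$ that pins $V$. By Theorem~\ref{thm:realisation}, it now suffices to show that $(b_V)$ is $3E$-consistent. Let $V'\propnest V$ or $V'\transverse V$.
\begin{itemize}
\item Suppose that some $T\in\mathcal N$ pins $V$ but not $V'$. Then $T$ and $V'$ are not transverse, so $\dist_V(b_V,\rho^{V'}_V)\le3E$ by \ref{H:rho}.
\item Suppose that some $T\in\mathcal N$ pins $V'$ but not $V$. Then $T$ pins no subdomain of $V$, so $V'\transverse V$. The previous case applies with $V$ and $V'$ exchanged.
\item Suppose that the same members of $\mathcal N$ pin $V$ and $V'$. If there is at least one, then $x_V=x_{V'}$. If there is none, then $V$ and $V'$ are interior to the same vertex: otherwise $V$ would be free for the vertex to which $V'$ is interior, giving $V\orth V'$. So again $x_V=x_{V'}$, and \ref{H:cons} applies.\qedhere
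\end{itemize}
\end{proof}

We fix such a point $f(\sigma)$ for every $\sigma$, and set $\lambda=\theta+E$.

\subsection{Edges between maximal simplices}

\begin{defn}[The graph $\cW$]
Maximal simplices $\sigma,\tau$ are \emph{$\cW$-adjacent} if one of $\sigma-\tau$ and $\tau-\sigma$ is a single vertex, and some point of $\cZ$ $\lambda$-realises all vertices of $(\sigma-\tau)\cup(\tau-\sigma)$.
\end{defn}

Two adjacent vertices of $X^{+\cW}$ either lie in a common maximal simplex, or lie in the symmetric difference of two $\cW$-adjacent ones. Therefore
\begin{equation}\label{eq:edge}
\text{if $v,w$ are equal or adjacent in $X^{+\cW}$, then some point $\lambda$-realises both.}
\end{equation}

When a simplex $\Delta$ has exactly one gap $(A,U)$, we write $w_z$ for the vertex $(A,U,z)$. The simplex $\Delta\star w_z$ has no gaps, since the members of $A$ are tops of vertices of $\Delta$. So it is maximal.

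\begin{lemma}[Collapsing]\label{lem:collapse}
Let $\Delta$ have exactly one gap $g$, and let $\tau\supseteq\Delta$ be a maximal simplex. Suppose that $z\in\cZ$ has $\dist_V(f(\tau),z)\le\lambda$ for all $V$ interior to $g$; for example, $z=f(\tau)$. Then $\tau$ is equal or $\cW$-adjacent to $\Delta\star w_z$. In particular, each vertex of $\tau-\Delta$ is within distance $1$ of $w_z$ in $\cC(\Delta)$.
\end{lemma}

\begin{proof}
If $w_z\in\tau$, the two simplices are equal. Otherwise $(\Delta\star w_z)-\tau=\{w_z\}$. The top and the holes of $g$ are tops of vertices of $\tau$. So $f(\tau)$ $\lambda$-realises $w_z$, as well as every vertex of $\tau$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Finite complexity and intersections of links}

\begin{lemma}\label{lem:complexity}
Condition \ref{C:complexity} holds.
\end{lemma}

\begin{proof}
Suppose that $\link(\Delta')\subsetneq\link(\Delta)$, and choose $\Sigma$ with $\Delta'\star\Sigma$ maximal. Then $\Delta\star\Sigma$ is a simplex, so $\Pi\star\Sigma$ is maximal for some $\Pi\supseteq\Delta$. Lemma~\ref{lem:om} gives $\link(\Pi)=\link(\Delta')$, and in particular $\Pi\ne\Delta$. By iterating, we see that any strictly decreasing chain of links consists of the links of a strictly increasing chain of simplices. So it has at most $n^2+1$ terms.
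\end{proof}

The next lemma will give \ref{C:wedge}. It is the only place where coarse wedges are used.

\begin{lemma}\label{lem:intersection}
For any simplices $\Delta,\Sigma$ there is a simplex $\Pi\supseteq\Sigma$ such that $\link(\Pi)\subseteq\link(\Delta)$, and every large domain that is free for all vertices of $\Delta\cup\Sigma$ is free for all vertices of $\Pi$.
\end{lemma}

\begin{proof}
For each finite set $P$ of vertices we find a set $\mathcal F$ of pairwise orthogonal domains, free for all vertices of $P$, such that every large domain free for all vertices of $P$ is nested in a member of $\mathcal F$. If $P=\emptyset$, take $\{S\}$. If $P=\{(A,U,z)\}$, take $A$ together with $\{U\}^\orth_S$, when the latter exists. If $\mathcal F,\mathcal F'$ work for $P,P'$, then the coarse wedges $F\wedge F'$, over those $F\in\mathcal F$ and $F'\in\mathcal F'$ with a common large subdomain, work for $P\cup P'$.

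Take $\mathcal F$ for $P=\Delta\cup\Sigma$, fix $z\in\cZ$, and let $\Theta=\{(\emptyset,F,z):F\in\mathcal F\}$. This is a simplex in $\link(\Delta)\cap\link(\Sigma)$. Choose $\Pi\supseteq\Sigma$ with $\Pi\star\Theta$ maximal. As $\Delta\subseteq\link(\Theta)$, Lemma~\ref{lem:om} gives $\link(\Pi)=\link(\link(\Theta))\subseteq\link(\Delta)$. As $\Pi\subseteq\link(\Theta)$, every member of $\mathcal F$ is free for all vertices of $\Pi$.
\end{proof}

\subsection{Fullness of links}

\begin{lemma}\label{lem:full}
Condition \ref{C:full} holds.
\end{lemma}

\begin{proof}
Let $v,w\in\link(\Delta)$ be distinct and non-adjacent, and let them lie in $\cW$-adjacent maximal simplices. Up to exchanging $v$ and $w$, these simplices are $\Theta\star\Sigma$ and $\Theta\star w$, where $v\in\Sigma$. Lemma~\ref{lem:om} gives $\link(\Sigma)=\link(\link(\Theta))=\link(w)$. Choose $\Pi\supseteq\Delta$ with $\Pi\star w$ maximal. Then $\Pi\star\Sigma$ is a maximal simplex too. These two simplices differ by replacing $w$ with $\Sigma$, just as the original two do, so they are $\cW$-adjacent.
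\end{proof}

\subsection{Bounded links}

\begin{lemma}\label{lem:bounded}
Let $\Delta$ be a non-maximal simplex. Either $\diam\,\cC(\Delta)\le4$, or $\Delta$ has exactly one gap and this gap has no holes.
\end{lemma}

\begin{proof}
If there are several gaps, then $\link(\Delta)$ is a non-trivial join. So suppose that there is one gap $g=(A,U)$, and that $A\neq\emptyset$. By Lemma~\ref{lem:collapse}, every vertex of $\cC(\Delta)$ is within distance $1$ of some $w_z$. It suffices to find a vertex $u$ within distance $1$ of every $w_z$.

If no domain is interior to $g$, then any $u$ will do, again by Lemma~\ref{lem:collapse}. Otherwise the interior domains are those nested in $F=A^\orth_U$, and $F\propnest U$. Let $u$ be a vertex with piece $(A\cup\{F\},U)$. For any $z$, the vertices $u$ and $(\emptyset,F,z)$ are adjacent and fit in $g$, so some maximal simplex $\tau$ contains both of them and $\Delta$. As $f(\tau)$ $\theta$-realises $(\emptyset,F,z)$, Lemma~\ref{lem:collapse} applies to $\tau$ and $z$.
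\end{proof}

\subsection{Hyperbolic and undistorted links}
In this subsection $\Delta$ has exactly one gap, and it is $(\emptyset,U)$. Thus $\link(\Delta)$ consists of the vertices whose top is nested in $U$. For $x,y\in\cZ$, let $D(x,y)$ be the distance from $w_x$ to $w_y$ in $\cC(\Delta)$, which a priori may be infinite.

\begin{lemma}\label{lem:cone}
There is a constant $K$, independent of $\Delta$, such that $D(x,y)\le K\,\dist_U(x,y)+K$ for all $x,y\in\cZ$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} \emph{If $\dist_V(x,y)\le r$ for all $V\nest U$, then $D(x,y)$ is bounded in terms of $r$.}

If $r\le E$, then Lemma~\ref{lem:collapse} with $\tau=\Delta\star w_x$ and $z=y$ gives $D(x,y)\le1$. In general put $x'=f(\Delta\star w_x)$ and $y'=f(\Delta\star w_y)$, so that $D(x,x')\le1$ and $D(y,y')\le1$. For $V\nest U$ we have $\dist_V(x',y')\le r+2\theta$. Any other $V$ is owned by a vertex of $\Delta\star w_x$ other than $w_x$, so $\dist_V(x',y')\le2\theta$ by \eqref{eq:control}. By \ref{H:unique} and \ref{H:steps}, we can go from $x'$ to $y'$ in boundedly many steps, to each of which the case $r\le E$ applies.

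\medskip
\textbf{Step 2.} \emph{Let $T\propnest U$ and $\dist_T(x,y)>E$. Then there are $x',y'\in\cZ$ with $D(x',y')\le4$, such that $\dist_V(x,x')$ and $\dist_V(y,y')$ are at most $\theta$ for $V\nest T$, and at most $\dist_V(x,y)+\lambda$ for $V\nest U$.}

Let $x'=f(\tau)$, where $\tau$ is a maximal simplex containing $\Delta$ and the adjacent vertices $(\{T\},U,x)$ and $(\emptyset,T,x)$. Let $V\nest U$. If $V\nest T$ or $V\orth T$, then $V$ is interior to one of these two vertices, so $\dist_V(x,x')\le\theta$. Otherwise $T$ pins $V$ and $\dist_V(x',\rho^T_V)\le\theta$, so \ref{H:bgi} gives $\dist_V(x,x')\le\dist_V(x,y)+\lambda$. Define $y'$ in the same way. By Lemma~\ref{lem:collapse}, the vertices $w_{x'}$ and $w_{y'}$ are within distance $1$ of $(\{T\},U,x)$ and $(\{T\},U,y)$, respectively. Both of these are adjacent to $(\emptyset,T,x)$, so $D(x',y')\le4$.

\medskip
\textbf{Step 3.} \emph{If $\dist_U(x,y)\le3E$, then $D(x,y)$ is uniformly bounded.}

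Let $N=\lfloor3E^2+E\rfloor$. Give each domain $T$ the weight $(N+1)^{\ell(T)}$, where $\ell(T)\le n$ is the largest size of a chain of subdomains of $T$. Then $T$ weighs strictly more than any $N$ of its proper subdomains together. For an integer $m\ge0$ and $r\ge E$, say that a pair $(x,y)$ has \emph{type $(m,r)$} if there is a set $\mathcal R$ of proper subdomains of $U$, of total weight at most $m$, such that $\dist_V(x,y)\le r$ for every $V\nest U$ that is nested in no member of $\mathcal R$. By \ref{H:ll}, a pair with $\dist_U(x,y)\le3E$ has type $((N+1)^n,3E)$.

We show by induction on $m$ that $D$ is bounded, in terms of $m$ and $r$, on pairs of type $(m,r)$. If $\mathcal R=\emptyset$, this is Step~1. Otherwise pick $T\in\mathcal R$.
\begin{itemize}
\item If $\dist_T(x,y)\le E$, replace $T$ in $\mathcal R$ by the at most $N$ proper subdomains of $T$ given by \ref{H:ll}. This shows that $(x,y)$ has type $(m-1,r)$.
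\item If $\dist_T(x,y)>E$, take $x',y'$ from Step~2. The set $\mathcal R-\{T\}$ shows that $(x,x')$ and $(y,y')$ have type $(m-1,r+\lambda)$, and $D(x,y)\le D(x,x')+4+D(y',y)$.
\end{itemize}
This completes the induction.

\medskip
Finally, given any $x,y$, subdivide a geodesic from $\pi_U(x)$ to $\pi_U(y)$ into at most $\dist_U(x,y)+1$ segments of length at most $E$. By \ref{H:proj} we obtain a sequence from $x$ to $y$ with that many steps, whose consecutive points are $3E$-close in $\cC U$. Apply Step~3 to each step.
\end{proof}

\begin{prop}\label{prop:hyp}
The graph $\cC(\Delta)$ is uniformly quasi-isometric to $\cC U$, and uniformly quasi-isometrically embedded in $Y_\Delta$.
\end{prop}

\begin{proof}
First, $U$ is not free for any vertex of $Y_\Delta$. Indeed, if $U$ is free for $v$, then $v$ is adjacent to $w_z$, so there is a simplex $\Pi\ni v$ with $\Pi\star w_z$ maximal. Lemma~\ref{lem:om} gives $\link(\Pi)=\link(\Delta)$, so $v\in\Sat(\Delta)$.

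For each vertex $v$ of $Y_\Delta$, let $z_v=f(\tau)$ for a maximal simplex $\tau\ni v$, chosen to contain $\Delta$ if $v\in\link(\Delta)$. If $v,v'$ are adjacent in $Y_\Delta$, then $\dist_U(z_v,z_{v'})\le4\lambda$ by \eqref{eq:edge} and \eqref{eq:control}. Together with Lemmas~\ref{lem:collapse} and~\ref{lem:cone}, this shows that distinct vertices $v,v'$ of $\cC(\Delta)$ satisfy
\[
\frac{\dist_U(z_v,z_{v'})}{4\lambda}\le\dist_{Y_\Delta}(v,v')\le\dist_{\cC(\Delta)}(v,v')\le D(z_v,z_{v'})+2\le K\,\dist_U(z_v,z_{v'})+K+2.
\]
So the inclusion $\cC(\Delta)\to Y_\Delta$ and the map $v\mapsto\pi_U(z_v)$ from $\cC(\Delta)$ to $\cC U$ are uniform quasi-isometric embeddings. The second map is uniformly coarsely surjective by \ref{H:proj}, because $\dist_U(z_{w_x},x)\le\theta$ for all $x\in\cZ$.
\end{proof}

\subsection{The four conditions}

\begin{prop}\label{prop:chhs}
The pair $(X,\cW)$ is a combinatorial HHS.
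\end{prop}

\begin{proof}
Conditions \ref{C:complexity} and \ref{C:full} are Lemmas~\ref{lem:complexity} and~\ref{lem:full}. Hyperbolicity of geodesic spaces is a quasi-isometry invariant, so Lemma~\ref{lem:bounded} and Proposition~\ref{prop:hyp} give \ref{C:hyp} for all sufficiently large $\delta$. For large $\delta$, they also show that any $\Gamma$ with $\diam\,\cC(\Gamma)\ge\delta$ has a single gap $(\emptyset,V)$, with $V$ large. Then $\link(\Gamma)=X((\emptyset,V))$ is contained in the link of a simplex exactly when $V$ is free for all vertices of that simplex. Hence \ref{C:wedge} follows from Lemma~\ref{lem:intersection}.
\end{proof}

\subsection{The realisation map is a quasi-isometry}

\begin{prop}\label{prop:qi}
The map $f\colon\cW\to\cZ$ is a quasi-isometry.
\end{prop}

\begin{proof}
Let $\sigma,\tau$ be $\cW$-adjacent, and let $V\in\frakS$. Apply \eqref{eq:edge} and \eqref{eq:control} to vertices of $\sigma$ and $\tau$ that own $V$. This gives $\dist_V(f(\sigma),f(\tau))\le4\lambda$, so $f$ is Lipschitz by \ref{H:unique}.

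The empty simplex has the single gap $(\emptyset,S)$, to which every domain is interior. So $\iota(z)=\{(\emptyset,S,z)\}$ is a maximal simplex, and $f(\iota(z))$ is uniformly close to $z$ by \ref{H:unique}. By Lemma~\ref{lem:collapse}, each $\tau$ is equal or $\cW$-adjacent to $\iota(f(\tau))$. By the same lemma, $\iota(x)$ and $\iota(y)$ are equal or $\cW$-adjacent whenever $x,y$ are $E$-close in every $\cC V$. Thus $\iota$ is coarsely Lipschitz by \ref{H:steps}, and it is a coarse inverse of $f$.
\end{proof}

\section{Group actions}\label{sec:group}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement is Propositions~\ref{prop:chhs} and~\ref{prop:qi}. Let $G$ act by automorphisms, and put $h(A,U,z)=(hA,hU,hz)$ for $h\in G$. Labels are determined by their projections, so by \eqref{eq:auto} this is a well-defined action on the vertices of $X$, even if $G$ only quasi-acts on $\cZ$. It preserves adjacency, which is defined in terms of $\nest$ and $\orth$. Again by \eqref{eq:auto}, if $x$ $r$-realises $v$ then $hx$ $r$-realises $hv$. So $G$ preserves $\cW$-adjacency.

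Moreover, $hf(\sigma)$ and $f(h\sigma)$ both $\theta$-realise every vertex of $h\sigma$. Each domain $V$ is owned by one of these vertices, so $\dist_V(hf(\sigma),f(h\sigma))\le2\theta$ by \eqref{eq:control}. Now \ref{H:unique} gives the required bound.
\end{proof}

\begin{rem}
Our graph $X$ is not the blow-up used in \cite{HMS}, and we do not reprove the further results of that paper which rely on the shape of the blow-up. One of these is \cite[Theorem~6.6]{HMS}, where finitely many $G$-orbits of links are obtained from finitely many orbits of pairwise orthogonal sets of domains. In our graph, the link of a simplex is determined by the pieces of its vertices, whose tops and holes form a pairwise non-transverse set. So there are finitely many orbits of links under the stronger assumption that there are finitely many orbits of pairwise non-transverse sets of domains.
\end{rem}

\end{document}
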